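\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\title{Numerical characterisations of quadrics in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano variety of dimension $n\geq3$ and pseudo-index $n$ over an algebraically closed field of arbitrary positive characteristic. We prove that $X$ is a quadric if and only if it is not covered by the minimal rational curves through a single point. In particular, $X$ is a quadric if $(-K_X)^n>n^n$. As an application, the theorem of Cho and Sato on varieties with $\wedge^2T_X$ ample holds in every characteristic.
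\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fano threefolds in positive characteristic are now well understood. Kanemitsu and Tanaka obtained Mukai's description of prime Fano threefolds, first in genus $8$ \cite{KT26a} and then in the remaining cases \cite{KT26b}. In higher dimensions, the first task is to recognise the simplest Fano varieties from numerical data.

\begin{dfn}
Let $X$ be a smooth Fano variety. Its \emph{pseudo-index} $\iota_X$ is the minimum of $-K_X\cdot C$ over the rational curves $C\subset X$. A rational curve attaining the minimum is called \emph{minimal}. A point $x\in X$ is a \emph{vertex} if the minimal curves through $x$ cover $X$.
\end{dfn}

Let $n:=\dim X\geq3$. In characteristic zero, $\iota_X>n$ implies $X\simeq\P^n$ by Cho--Miyaoka--Shepherd-Barron \cite{CMSB} (cf.\ \cite{Keb02}, and \cite{FJLR} for singular varieties), and $\iota_X=n$ implies that $X$ is a quadric by Miyaoka and Dedieu--H\"oring \cite{Miy04}, \cite{DH17}. The proofs depend on generic smoothness. In positive characteristic, Kachi and Koll\'ar \cite{KK00} characterised $\P^n$ in terms of the index. The subject of this paper is the quadric. We impose no separability assumption, and we allow the characteristic to divide $2n$.

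\begin{thm}\label{intro main}
Let $X$ be a smooth Fano variety of dimension $n\geq3$ over an algebraically closed field of characteristic $p>0$, with $\iota_X=n$. Then the following are equivalent.
\begin{enumerate}
\item $X$ is a smooth quadric hypersurface.
\item $X$ lifts to characteristic zero.
\item $(-K_X)^n>n^n$.
\item $X$ has no vertex.
\end{enumerate}
If $p$ or $n$ is odd, then they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item No closed subset of codimension at least two meets all the minimal curves.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (5) holds as soon as one minimal curve is free. In characteristic zero all five conditions are automatic. We expect the same in positive characteristic, but we do not prove it. Thus Theorem \ref{intro main} falls short of the unconditional statement. What it shows is that a counterexample must be swept out by a single cone of minimal curves, and has at most half the degree of a quadric.
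\end{rem}

\subsection{Application}

Mori's characterisation of $\P^n$ by the ampleness of $T_X$ holds in every characteristic \cite{Mor79}. Its analogue for $\wedge^2T_X$ was proved in characteristic zero by Cho and Sato \cite{CS95}. We extend it without any further assumption.

\begin{thm}\label{intro CS}
Let $X$ be a smooth projective variety of dimension $n\geq3$ over an algebraically closed field of characteristic $p>0$. If $\wedge^2T_X$ is ample, then $X$ is $\P^n$ or a smooth quadric hypersurface.
\end{thm}

\subsection{Overview of the proof of Theorem \ref{intro main}}

In characteristic zero, a general minimal curve $\ell$ satisfies
\begin{equation}\label{e standard}
T_X|_\ell\simeq\MO(2)\oplus\MO(1)^{\oplus n-2}\oplus\MO,
\end{equation}
and the minimal curves through a general point are immersed there \cite{Keb02}. Neither fact is available to us. We proceed in three steps.
\begin{enumerate}
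\item[(a)] By extracting $p$-th roots of rational functions, we construct a normal finite cover $Y\to X$ on which \eqref{e standard} holds.
\item[(b)] We show that $Y$ is a quadric. A nefness argument over a general conic excludes cusps of minimal curves in codimension one.
\item[(c)] We show that $Y\to X$ is an isomorphism, since otherwise some line of $Y$ would be mapped inseparably.
\end{enumerate}
Step (a) needs the corresponding result for $\P^n$ on possibly singular varieties, which we prove in Section \ref{s Pn}.

Several ingredients are adapted from earlier work. The arguments with secant and tangent curves are due to Miyaoka (cf.\ \cite{Keb02}). Bounding the degree of the variety of minimal rational tangents through its divisor class is the strategy of \cite{DH17}, and the study of its linear span goes back to Hwang and Mok \cite{HM98}. The use of foliations to correct inseparability is in the spirit of \cite{Eke87} and \cite{She10}. For the triviality of bundles which are trivial on minimal curves, compare \cite{AW01}.

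\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item We work over an algebraically closed field of characteristic $p>0$, and $F$ is the absolute Frobenius morphism. For families of rational curves we refer to \cite[Chapter II]{Kol96}, and for stable maps to \cite{AO01}.
\item A \emph{cover} is a finite surjective morphism of normal varieties. It is \emph{radicial} if it is purely inseparable. We use the same letter for a divisor and its pullbacks.
\item Restriction to a curve means pullback to its normalisation. A rational curve is \emph{free} if it lies in the smooth locus and the restriction of the tangent bundle is nef.
\item A \emph{foliation} is a saturated subsheaf of the tangent sheaf closed under brackets and $p$-th powers. Foliations correspond to radicial covers of height one. For the quotient $\pi:Y\to Y'$ by $\cF$, we have an exact sequence
\begin{equation}\label{e Ekedahl}
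0\to\cF\to T_Y\to\pi^*T_{Y'}\to F^*\cF\to0
\end{equation}
of vector bundles outside a closed subset of codimension two \cite{Eke87}.
\end{enumerate}

\subsection{Families of lines}

\begin{nota}\label{n lines}
Let $X$ be a normal projective variety of dimension $n\geq2$. Let $L$ be an ample $\Q$-Cartier $\Q$-divisor such that $L\cdot C>1/2$ for every rational curve $C$. This condition is inherited by covers. A \emph{line} (resp.\ \emph{conic}) is a rational curve of $L$-degree $1$ (resp.\ $2$).

Lines do not break. Hence the normalisation $M$ of an irreducible closed family of lines is projective, and it carries a $\P^1$-bundle $u:U\to M$ with an evaluation map $e:U\to X$. Let $T_u$ be the relative tangent bundle, and set
\[
\eta:=L-T_u,\qquad \kappa:=2L-T_u.
\]
We say that $M$ is \emph{mobile} if it covers $X$ and its general member avoids any given closed subset of codimension at least two. A family of rational curves \emph{lifts} to a cover if its general member is the birational image of a member of a family on the cover. A lift of a mobile family is mobile. We say that $X$ is \emph{linearly connected} if any two points lie on a line.
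\end{nota}

The class $\kappa$ is numerically the pullback of $u_*(L^2)$, which is ample on $M$ since $M$ is finite over the Chow variety. Given a morphism $B\to U$, the bundle $U\times_MB$ has a tautological section $\sigma$ with normal bundle $T_u|_B$, and
\begin{equation}\label{e section}
L\equiv\sigma+\eta|_B.
\end{equation}

\begin{lem}\label{l basic}
We use Notation \ref{n lines}.
\begin{enumerate}
\item Let $M_x$ be the normalisation of a component of $e^{-1}(x)$, and set $U_x:=U\times_MM_x$. Then $T_u\equiv L+\sigma$ on $U_x$, and $U_x\to X$ contracts only curves in $\sigma$. In particular, $\dim M_x\leq n-1$, with equality if and only if $U_x\to X$ is surjective.
\item $\dim M\leq2n-2$. Equality holds if and only if any two points lie on a member of $M$, and then $M$ is mobile.
\item If $X$ is not linearly connected, then the points $x$ such that the lines through $x$ cover $X$ form a closed subset of dimension at most $n-2$.
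\item If the irreducible curves of degree $d$ through a smooth point are dense in $X$, then $L^n\leq d^n$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M_x$ we have $\eta\equiv\kappa$, which is ample. Hence (1) follows from \eqref{e section}. By (1), only finitely many lines join two distinct points, and (2) and (3) follow by counting dimensions. In (4), every member of $|mL|$ has multiplicity at most $md$ at the point, so $h^0(mL)\leq\binom{md+n}{n}$.
\end{proof}

We call the points in (3) vertices as well.

\begin{lem}\label{l rho}
Let $X$ be a smooth Fano variety with $\iota_X\geq n=\dim X\geq3$. Then $\rho(X)=1$, and every irreducible component of the space of minimal curves covers $X$.
\end{lem}

\begin{proof}
We follow Wi\'sniewski \cite{Wis90}. A rational curve of anticanonical degree at most $n+1$ moves in an unsplit family of dimension at least $2n-3$. If its locus has codimension $c$, then the members through a point of the locus sweep out a set of dimension at least $n-1+c$. Hence $c=0$. All curves in this set are numerically proportional to the family, as in \eqref{e section}. Two such sets through the same point have a curve in common, because $n\geq3$. By the cone theorem, there is only one extremal ray.
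\end{proof}

\subsection{Extracting roots}

Let $M$ be a mobile family on $X$ and set $K:=K(X)$. A subspace of $T_K\otimes\overline K$ defines a saturated subsheaf of the pullback of $T_X$ to some cover. We call the subspace \emph{nef} (resp.\ \emph{ample}) if this subsheaf is so on each component of the inverse image of a general member $\ell$ of $M$.

\begin{lem}\label{l root}
Assume that $T_X|_\ell$ is not nef (resp.\ not ample). Then there exists $h\in K\setminus K^p$ such that $dh$ annihilates every nef (resp.\ ample) subspace.
\end{lem}

\begin{proof}
The two cases are identical, so we treat the first. Sums and conjugates of nef subspaces are nef. Hence there is a largest one, and it is defined over $K^{1/p^a}$ for some $a\geq0$, which we take minimal. We regard it as a saturated subsheaf $\cG\subsetneq F^{a*}T_X$. Nefness on $\ell$ is preserved by quotients and extensions. So, by maximality, a sheaf which is nef on $\ell$ has no nonzero map to any Frobenius pullback of $F^{a*}T_X/\cG$ on the locus where the latter is locally free.

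If $a=0$, then the maps $\wedge^2\cG\to T_X/\cG$ and $F^*\cG\to T_X/\cG$ given by the bracket and the $p$-th power vanish. Thus $\cG$ is a foliation, and it kills some $h\in K\setminus K^p$.

Assume $a>0$. In a frame pulled back from $T_K$, write $\cG$ as the row space of a matrix $(1\mid h_{ij})$. By the minimality of $a$, some $h_{ij}$ is not a $p$-th power. The canonical connection induces a linear map
\[
\cG\otimes T_X\to F^{a*}T_X/\cG
\]
with matrix $(dh_{ij})$. Pull it back by $F^a$ and restrict it to $F^{a*}\cG\otimes\cG$. The result is zero, since the source is nef on $\ell$. Hence every $dh_{ij}$ annihilates $\cG$.
\end{proof}

If $dh$ vanishes on the general member of a covering family of rational curves, then $h$ is a $p$-th power on that member. In this case the family lifts to the normalisation of $X$ in $K(h^{1/p})$, where $L^n$ is multiplied by $p$.

\section{Linearly connected varieties}\label{s Pn}

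\begin{thm}\label{t Pn}
We use Notation \ref{n lines}. Assume that $X$ is linearly connected. Then there is a radicial cover $\pi:\P^n\to X$ with $\pi^*L\equiv\MO(1)$. In particular, $X$ is $\Q$-factorial. If $\pi$ is not an isomorphism, then $-K_X\cdot\ell\leq n+2-p$ for every line $\ell$.
\end{thm}

We use twice the elementary fact that a non-scalar matrix has a two-dimensional invariant subspace on which it is not scalar.

\subsection{Construction of the cover}

Fix a family $M$ of dimension $2n-2$.

\begin{lem}\label{l Pn standard}
After replacing $X$ by a radicial cover to which $M$ lifts, a general member $\ell$ of $M$ satisfies $T_X|_\ell\simeq\MO(2)\oplus\MO(1)^{\oplus n-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{l basic}(4), we may take such a cover of maximal degree. For general $x$, the map $U_x\to X$ is generically finite. The image of $T_u\to e^*T_X$ on $U_x$ is an ample subspace, since $T_u\equiv L+\sigma$ and $\ell$ misses $x$. If $T_X|_\ell$ were not ample, then Lemma \ref{l root} would give a larger cover. Hence it is ample. Its degree is at most $n+1$ by Lemma \ref{l basic}(2), and it contains $T_{\P^1}$.
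\end{proof}

\begin{prop}\label{p Pn cover}
If $T_X|_\ell\simeq\MO(2)\oplus\MO(1)^{\oplus n-1}$ for a general member $\ell$ of $M$, then $X\simeq\P^n$ and $L\equiv\MO(1)$.
\end{prop}

\begin{proof}
Fix a general point $x$ and a general member $\ell$ of $M_x$. The splitting type shows that $U_x\to X$ is \'etale along $\ell\setminus\sigma$, and that the map from $M_x$ to the space of tangent directions at $x$ is \'etale at $\ell$.

Two distinct members of $M$ through a general pair $(x,y)$ are not tangent at $y$. Indeed, only finitely many members of the above splitting type are tangent to a given one at $y$, and they meet it in finitely many points.

Let $B\to U_x$ be the normalisation of a curve mapping onto $\ell$, other than the fibre $\ell$ itself, and let $d$ be its degree over $\ell$. By the previous paragraph, $T_u|_B$ maps nontrivially to the pullback of $N_\ell\simeq\MO(1)^{\oplus n-1}$. Hence $d+\sigma\cdot B=T_u\cdot B\leq d$, so $B$ is disjoint from $\sigma$.

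Let $U_x\to P\xrightarrow{g}X$ be the Stein factorisation and let $o\in P$ be the image of $\sigma$. We have shown that only one branch at $o$ lies over $\ell$. It maps birationally, and $g$ is \'etale at its generic point. Thus the finite map of henselisations at $o$ and $x$ has degree one, and $P$ is smooth at $o$. As the tangent map is dominant, $\sigma$ defines the valuation $\operatorname{ord}_o$. Since $-\sigma$ is ample over $P$, the variety $U_x$ is the blowup of $P$ at $o$. So it is a $\P^1$-bundle over $\P^{n-1}$ having a section with normal bundle $\MO(-1)$. Therefore $P\simeq\P^n$.

The map $g$ is separable and $-K_X\cdot\ell=n+1$, so $g$ has no ramification divisor. Since $g^{-1}(X_{\sm})$ is simply connected, $g$ is Galois. A nontrivial element of the Galois group would act nontrivially on some invariant line, whose image would have degree at most $1/2$. Hence $g$ is an isomorphism.
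\end{proof}

\subsection{The kernel of the differential}

We have obtained $\pi:\P^n\to X$. It is birational on every line. Embed $X$ in $\P^N$, let $\varphi:T_{\P^n}\to\pi^*T_{\P^N}$ be the differential, and set $\cF_0:=\Ker\varphi$.

\begin{lem}\label{l kernel}
Assume $\cF_0\neq0$. Then, for a general line $\ell$, the bundle $\cF_0|_\ell$ has negative degree and no summand of positive degree.
\end{lem}

\begin{proof}
Write $\P^n$ as the space of one-dimensional subspaces of $V$. Then $V=H^0(T_{\P^n}(-1)|_\ell)$ for every line $\ell$. Let $\Gamma$ be the closed set of pairs $(\ell,[v])$ with $\varphi(v)|_\ell=0$. On $\Gamma$ we have $[v]\notin\ell$, as otherwise $\varphi$ would kill $T_\ell$. Hence
\[
\Gamma':=\{(x,[v])\mid x\in\ell\text{ for some }(\ell,[v])\in\Gamma\}\subset\P^n\times\P^n
\]
is closed and disjoint from the diagonal. So $\dim\Gamma'<n$. Thus, for a general point $x$, the bundle $\Ker(\varphi|_\ell)$ has no positive summand for \emph{any} line $\ell\ni x$.

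Suppose that $\cF_0$ is trivial on a general line. For each $\ell\ni x$, the evaluation $H^0(\Ker(\varphi|_\ell))\to\cF_0|_x$ is injective, hence bijective by semicontinuity. These spaces therefore form a trivial bundle on the space of lines through $x$. A nonzero vector of $\cF_0|_x$ thus extends to a section over the blowup at $x$, and so to a vector field $0\neq\xi\in H^0(\cF_0)$. It is given by a non-scalar matrix, so it is tangent and nonzero along some line. Then $\varphi$ kills the tangent bundle of that line, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t Pn}]
Only the last assertion remains. Let $Y_j$ be the normalisation of $X$ in $K(X)\cdot K(\P^n)^{p^j}$. Then $Y_0=\P^n$, $Y_j=X$ for $j\gg0$, and $Y_{j+1}$ is the quotient of $Y_j$ by the kernel $\cF_j$ of the differential of $Y_j\to X$. In \eqref{e Ekedahl}, the pullback of $\cF_{j+1}$ meets $T_{Y_j}/\cF_j$ trivially, so it injects into $F^*\cF_j$. By Lemma \ref{l kernel} and induction, no $\cF_j$ has a positive summand on a general line. Hence
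\[
-K_X\cdot\ell=n+1+(p-1)\sum_j\deg(\cF_j|_\ell)\leq n+1-(p-1).\qedhere
\]
\end{proof}

\section{Construction of a quadric cover}\label{s cover}

\begin{nota}\label{n quadric}
Let $X$ be a smooth Fano variety with $\iota_X=n=\dim X\geq3$, and set $L:=-K_X/n$. Assume that $X$ is not linearly connected and has a mobile family $M$ of lines of dimension $2n-3$. No cover of $X$ is linearly connected.

We call a cover $Y\to X$ \emph{admissible} if $Y$ is radicial over a finite \'etale cover of $X$, and $M$ lifts to a family on $Y$ whose general member is free. We denote the lift again by $M$. By Lemma \ref{l basic}(2), it is a component of the space of lines and $-K_Y\cdot\ell=n$. By Lemma \ref{l rho}, $Y$ is $\Q$-factorial with $\rho(Y)=1$. For $z\in Y$, let $D_z$ be the union of the members of $M$ through $z$.
\end{nota}

The purpose of this section is to prove the following.

\begin{thm}\label{t cover}
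Some admissible cover is an integral quadric hypersurface, with $L\equiv\MO(1)$.
\end{thm}

\subsection{Existence of admissible covers}

\begin{lem}\label{l admissible}
There exists an admissible cover of maximal degree.
\end{lem}

\begin{proof}
For general $z\in X$, the divisor $D_z$ meets a general member $\ell$ of $M$. Thus two general points are joined by a pair of lines $\ell\cup\ell'$. Such a pair deforms in a family of stable maps of dimension at least $3n-3$. By Lemma \ref{l basic}(1)(3), pairs of intersecting lines depend on at most $3n-4$ parameters. We obtain an irreducible family $M'$ of conics, of dimension at least $3n-3$, which joins two general points and whose closure contains $\ell\cup\ell'$.

By Lemma \ref{l basic}(4), there is a radicial cover $Y$ of maximal degree to which $M'$ lifts. By specialisation, $M$ lifts as well. Take general points $x,z\in Y$. Let $\mathcal S\to H$ be the family of two-pointed stable maps over the normalised closure of a component of the members of $M'$ through $x$ and $z$. Let $\sigma_x$ and $\sigma_z$ be its sections. Each fibre is irreducible or a chain of two lines from $x$ to $z$. Hence $L\equiv\sigma_x+\sigma_z+\psi$ for a class $\psi$ on $H$. Over a curve $B\subset H$ we have $2\psi\cdot B=L^2>0$. So $\mathcal S\to Y$ contracts only curves in the two sections. Since $\dim H\geq n-1$, it is generically finite and surjective.

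The sheaf $\omega_{\mathcal S/H}(\sigma_x+\sigma_z)$ is trivialised by the residue along $\sigma_x$. This gives a regular vector field along the fibres, so the tangent direction of the fibres is a nef subspace. By Lemma \ref{l root} and maximality, $T_Y|_\ell$ is nef. Thus $Y$ is admissible.

Now let $Y$ be any admissible cover. For general $z$, the non-free members through $z$ sweep out a set of codimension at least two, which a general $\ell$ avoids. So two general points are joined by two free lines, and hence by a conic. Therefore $L^n\leq2^n$ on $Y$, which bounds the degree.
\end{proof}

In the rest of this section, $Y$ is an admissible cover of maximal degree. We have:
\begin{equation}\label{e simply}
\text{a cover of $Y$ which is \'etale in codimension one is trivial.}
\end{equation}
Indeed, such a cover is admissible by the mobility of $M$, the topological invariance of the \'etale site, and the purity of the branch locus.

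\subsection{The splitting type}

For a general member $\ell$, write $T_Y|_\ell=T_\ell^+\oplus\MO^{\oplus s}$ with $T_\ell^+$ ample. The degree is $n$, so $s\geq1$. Since $\ell$ is free, $e:U\to Y$ is smooth along $\ell$.

\begin{lem}\label{l constant}
Let $(\ell,\ell')$ be a general point of a component of $U\times_YU$ dominating $Y$. Then there is a complete curve $B\to e^{-1}(\ell)$ through $\ell'$, dominating $\ell$, with $T_u\cdot B\geq0$. Consequently, the map
\[
T_u|_B\to(T_Y|_\ell/T_\ell^+)\otimes\MO_B=\MO_B^{\oplus s}
\]
is either zero, or nowhere zero with constant image.
\end{lem}

\begin{proof}
Let $\ell$ and $\ell_2$ be two general points of the same irreducible component of the fibre over $\ell'\in M$. As $\dim U\times_MU=2n-1$, the line $\ell'$ lies in a complete curve $B$ of lines meeting both $\ell$ and $\ell_2$. The ruled surface over $B$ has distinct sections $\sigma$ and $\sigma_2$, which map to $\ell$ and $\ell_2$ with degrees $d$ and $d_2$. These are not both zero. By symmetry, we can choose $B$ with $d\geq d_2$. Intersecting \eqref{e section} with the two sections gives
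\begin{equation}\label{e ruled}
T_u\cdot B=d-d_2+\sigma\cdot\sigma_2\geq0.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{l span}
The tangent directions of the members of $M$ through a general point span the tangent space.
\end{lem}

\begin{proof}
Since $e$ is separable, they span a saturated subsheaf $\cG\subset T_Y$. Deforming $\ell$ with one point fixed, we see that $\cG|_\ell\supset T_\ell^+$. By Lemma \ref{l constant}, $\cG|_\ell/T_\ell^+$ is a constant subbundle of $\MO^{\oplus s}$. Thus $\cG|_\ell$ is nef and $(T_Y/\cG)|_\ell$ is trivial.

For degree reasons, the bracket $T_\ell\otimes\cG|_\ell\to(T_Y/\cG)|_\ell$ vanishes. The directions $T_\ell$ span $\cG$, so $\cG$ is closed under brackets. In the same way it is closed under $p$-th powers. Let $Y_1$ be the normalisation of $Y$ in the field of $p$-th roots of the functions killed by $\cG$. Then $M$ lifts to $Y_1$. By \eqref{e Ekedahl}, $T_{Y_1}|_\ell$ is an extension of $\cG|_\ell$ by a trivial bundle. Hence $Y_1$ is admissible, and $\cG=T_Y$ by maximality.
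\end{proof}

\begin{lem}\label{l divisor}
Consider a mobile family of lines on a cover of $Y$. If the members meeting a general member $\ell$ sweep out the whole cover, then every prime divisor meets $\ell$.
\end{lem}

\begin{proof}
Suppose that a prime divisor $R$ misses $\ell$. A general point of $R$ lies on a member $\ell'$ which meets $\ell$. As $R$ is Cartier there, $e^{-1}(R)$ has a divisorial component meeting the fibre $\ell'$. This component misses the general fibre of $u$, so it is a union of fibres. Then $\ell'\subset R$, which is absurd.
\end{proof}

Let $U\to Y'\to Y$ be the Stein factorisation of $e$. Then $Y'\to Y$ is \'etale along a general member of $M$, and the general fibre of $U\to Y'$ is irreducible.

\begin{prop}\label{p standard}
We have $s=1$. In other words, \eqref{e standard} holds on $Y$.
\end{prop}

\begin{proof}
Assume first that, on $Y'$, the members meeting $\ell$ do not cover $Y'$. Then the prime divisor $D_y\subset Y'$ does not depend on the general point $y\in\ell$; call it $D$. Its normalisation $D^\nu$ is linearly connected. We have $D\cdot\ell=0$, since $\ell$ misses $D_z$ for general $z$. By adjunction, $-K_{D^\nu}\cdot\ell\geq n$. Theorem \ref{t Pn} implies $D^\nu\simeq\P^{n-1}$. Thus $T_Y|_\ell$ has an ample subsheaf of rank $n-1$, and $s=1$.

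In the other case, $Y'=Y$ by Lemma \ref{l divisor} and \eqref{e simply}. Then $I:=e^{-1}(\ell)$ is irreducible, and
\[
W:=U\times_MI\to Y
\]
is generically finite and surjective. By Lemma \ref{l span}, tangent directions modulo $T_\ell^+$ define a rational map $\theta:W\to I\dashrightarrow\P^{s-1}$ with nondegenerate image.

Let $w\in W$ be general, with image $z\in Y$. By the proof of Lemma \ref{l constant}, $\theta$ is constant on the curve through $w$ lying over a general member $\ell_2\ni z$. These curves sweep out a divisor lying over $D_z$. If $\theta$ were not constant, this divisor would be the component through $w$ of a fibre of $\theta$. We would get $D_{z'}=D_z$ for general $z'\in D_z$, contrary to the surjectivity of $W\to Y$. Hence $\theta$ is constant and $s=1$.
\end{proof}

\subsection{The tangent map}

Let $\P T$ be the bundle of tangent directions over $Y_{\sm}$. Let $\tau:U\dashrightarrow\P T$ be the tangent map and $\cC$ the closure of its image. By Proposition \ref{p standard}, $\cC$ is a prime divisor and $U\dashrightarrow\cC$ is generically \'etale. The general fibre $\cC_y$ is a reduced hypersurface, whose tangent hyperplane at $\ell$ is $T_\ell^+|_y$. Let
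\[
q\in H^0(Y_{\sm},S^m\Omega_Y\otimes A),\qquad A\equiv bL,
\]
be the equation of $\cC$. By Lemma \ref{l span}, $m\geq2$.

\begin{lem}\label{l conic}
There is a conic $C\subset Y_{\sm}$ with $T_Y|_C\simeq\MO(2)^{\oplus n}$.
\end{lem}

\begin{proof}
Since $\cC_y$ is not a hyperplane, there are members $\ell,\ell'$ through $y$, both satisfying \eqref{e standard}, with $T_{\ell'}\not\subset T_\ell^+$ and $T_\ell\not\subset T_{\ell'}^+$ at $y$. The normal bundle of their union along $y$ is $\MO(1)^{\oplus n-1}$ on each component. Hence a general smoothing has normal bundle $\MO(2)^{\oplus n-1}$.
\end{proof}

We take $C$ general. It is free, so it avoids any given closed subset of codimension two, and it meets every divisor since $\rho(Y)=1$.

\begin{prop}\label{p no cusp}
The members of $M$ are immersed at every point of $e^{-1}(C)$. Moreover, $\cC|_C$ is a constant family in $\P T|_C=\P^1\times\P^{n-1}$, and $b=m$.
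\end{prop}

\begin{proof}
Let $B\to e^{-1}(C)$ be a curve of degree $d>0$ over $C$. The first derivative of $e$ along the fibres of $u$ which does not vanish on $B$ is a nonzero map $T_u^{\otimes j}|_B\to T_Y|_B$. Hence $jT_u\cdot B\leq2d$, and
\begin{equation}\label{e eta}
\eta\cdot B\geq2d\,(1-1/j).
\end{equation}
As $\eta$ is ample on the fibres of $e$, it is nef on $e^{-1}(C)$.

The class $4L\cdot\eta=\kappa^2-T_u^2$ is numerically pulled back from $M$, and $\dim M<2n-2$. Thus $L^{n-1}\cdot\eta^{n-1}=0$. Since $\rho(Y)=1$, the divisor class $e_*(\eta^{n-1})$ is numerically trivial. Now $C$ contains no vertex, so $e^{-1}(C)$ has pure dimension $n-1$ and each component dominates $C$. By nefness, $\eta^{n-1}=0$ on every component.

On one component, take the normalised blowup $J$ of the zero scheme of $T_u\to e^*T_Y$, and let $Z$ be the resulting effective Cartier divisor. Then $\xi:=\eta-Z$ is numerically the pullback of the hyperplane class under
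\[
\gamma:J\to\P T|_C\to\P^{n-1}.
\]
We have $0\leq\xi^{n-1}\leq\eta\cdot\xi^{n-2}\leq\eta^{n-1}=0$. So $\gamma(J)$ has dimension $n-2$, which proves that $\cC|_C$ is constant. This divisor has degree $2(b-m)$ on $\P^1$, and hence $b=m$.

The components of the general fibres of $\gamma$ are curves which dominate $C$ and on which $\eta$ and $\xi$ have degree zero. Suppose $Z\neq0$, and take a connected limit of these curves which meets $Z$. Each of its components has degree zero for $\eta$ and $\xi$, hence for $Z$. So the whole limit lies in $Z$. One of its components dominates $C$, and it has $j\geq2$. This contradicts \eqref{e eta}.
\end{proof}

\begin{prop}\label{p quadratic}
We have $m=2$. Outside a closed subset of $Y$ of codimension at least two, $\tau$ identifies $U$ with the normalisation of $\cC$. Moreover, $Y'=Y$.
\end{prop}

\begin{proof}
The differential of $q$ along the fibres of $\P T$, taken at the direction $T_\ell$, gives a nonzero map
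\begin{equation}\label{e polar}
T_\ell^{\otimes m-1}\otimes(T_Y|_\ell/T_\ell^+)\to A|_\ell.
\end{equation}
Hence $2(m-1)\leq b=m$. So $m=2$, and \eqref{e polar} is an isomorphism.

By Proposition \ref{p no cusp}, $\tau$ is a morphism over an open set whose complement has codimension at least two. It is finite there, since $-T_u$ is ample on the fibres of $e$. Let $B\subset U$ be a curve mapping onto the tangent lift of a general $\ell$. Then $T_u|_B$ is the pullback of $T_\ell$, so $\kappa\cdot B=0$. Thus $B$ is a fibre of $u$, namely $\ell$. Therefore $\tau$ is birational onto $\cC$.

If $Y'\neq Y$, then the general $\cC_y$ is a union of two distinct hyperplanes. By Proposition \ref{p no cusp}, this holds for every $y\in C$. Then $Y'\to Y$ is \'etale along $C$, hence in codimension one, contrary to \eqref{e simply}.
\end{proof}

\subsection{Projection from a line}

\begin{proof}[Proof of Theorem \ref{t cover}]
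Fix a general member $\ell$. Let $I^\circ\subset e^{-1}(\ell)$ be the open set where the tangent direction is not in $T_\ell^+$. As \eqref{e polar} is an isomorphism, $\cC\to Y$ is smooth at these directions. Projecting each quadric $\cC_y$ from its point $T_\ell|_y$, we identify $I^\circ$ with the directions in $N_\ell=\MO(1)^{\oplus n-2}\oplus\MO$ outside the positive part. So $I^\circ$ is the total space of $\MO_{\P^1}(1)^{\oplus n-2}$, that is,
\[
I^\circ\simeq\P^{n-1}\setminus\P^{n-3}.
\]
The sections of $I^\circ\to\ell$ are lines of $\P^{n-1}$. Set $W^\circ:=U\times_MI^\circ$.

\medskip
\emph{Step 1. The map $W^\circ\setminus\sigma\to Y$ is \'etale over $Y_{\sm}$.}

Let $\ell'\in I^\circ$ be general. The polar form of $q$ is symmetric, so $T_\ell\not\subset T_{\ell'}^+$. The first-order deformations of $\ell'$ which keep meeting $\ell$ therefore generate $N_{\ell'}$ away from $\sigma$. Hence the ramification divisor, apart from $\sigma$, is a union of fibres of $W^\circ\to I^\circ$. On the other hand, the induced map to the blowup along $\ell$ (along a branch, if $\ell$ is singular) is \'etale at every point of $\sigma$, by the above description of $I^\circ$. So no fibre occurs.

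\medskip
\emph{Step 2. The map $W^\circ\to Y$ is birational.}

Let $w\in W^\circ$ be general, and let $\ell_2$ be a general member through its image. Let $B$ be the corresponding curve in the proof of Lemma \ref{l constant}. By that lemma, $B$ lies in $I^\circ$ and $T_u\cdot B=0$. By \eqref{e ruled}, $d=d_2$ and $\sigma_2\cap\sigma=\emptyset$. By Step 1, $B\to\ell_2$ is \'etale. Hence $d=d_2=1$.

Thus $M$ lifts to the normalisation of $Y$ in $K(W^\circ)$, and the general lift lies in the \'etale locus. The lifts meeting a given one sweep out the whole cover, as their images sweep out $Y$. We conclude by Lemma \ref{l divisor} and \eqref{e simply}.

\medskip
\emph{Step 3. $Y$ is a quadric.}

We now have a rational map $Y\dashrightarrow I^\circ\subset\P^{n-1}$. It is defined along a general $\ell_2$ and maps it isomorphically onto a line. It is given by an $n$-dimensional space $V_0\subset H^0(Y,\MO_Y(H))$ without fixed component, where $H\equiv L$. All sections in $V_0$ vanish on $\ell$, because the map is not defined there. For general $y\in\ell$, the divisor $D_y$ is contained in a member of $|V_0|$. It equals that member, since $D_y\cdot\ell_2\geq1$. Two general points are joined by a rational curve, so $D_z\sim H$ for general $z$.

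Let $V$ be spanned by $V_0$ and the equations of two general divisors $D_z$, $D_{z'}$. These meet $\ell$ in different points, so $\dim V=n+2$, and $V$ has no base point on $\ell$. Hence $V$ embeds a general fibre of $Y\dashrightarrow\P^{n-1}$. It therefore maps $Y$ birationally onto a nondegenerate hypersurface $Q\subset\P^{n+1}$. By \eqref{e section} and Proposition \ref{p quadratic},
\[
2\leq\deg Q\leq L^n=L^{n-1}\cdot D_y\leq(-T_u)^{n-2}\cdot M_y=2.
\]
On the normalised graph of $Y\dashrightarrow Q$, write $L\equiv H_Q+E$, where $H_Q$ is the hyperplane class and $E\geq0$. Then
\[
0=L^n-H_Q^n=E\cdot\sum_iL^i\cdot H_Q^{n-1-i}.
\]
Since $L+H_Q$ is ample, $E=0$. So $Y\to Q$ is a finite birational morphism. An integral quadric is normal, and hence $Y\simeq Q$.
\end{proof}

\section{Descent from the quadric}

\begin{prop}\label{p descent}
Let $Y\subset\P^{n+1}$ be an integral quadric with $n\geq3$. Let $\pi:Y\to X$ be a radicial cover of a smooth Fano variety with $\iota_X=n$ and $\pi^*K_X\equiv K_Y$. Assume that $X$ is not linearly connected with respect to $-K_X/n$. If $Y$ is smooth, or $p$ is odd, or $n$ is odd, then $\pi$ is an isomorphism.
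\end{prop}

\begin{proof}
Note that $\pi$ is flat and birational on every line. Write $\P^{n+1}$ as the space of one-dimensional subspaces of $V$.

\medskip
(I) \emph{Assume that $Y$ is smooth.} Set $\mathcal E:=\pi^*\pi_*\MO_Y$. This is the structure sheaf of $Y\times_XY$, regarded as a vector bundle on $Y$. The ideal $\mathcal I\subset\mathcal E$ of the diagonal is nilpotent, and $\mathcal I/\mathcal I^2=\Omega_{Y/X}$. By duality, $\mathcal E^\vee$ is the twist of $\mathcal E$ by a numerically trivial invertible $\mathcal E$-module. Hence $\mathcal E$ has degree zero on lines.

If $\Hom(\Omega_{Y/X}|_\ell,\MO_\ell(-1))=0$, then all the sheaves $(\mathcal I|_\ell)^j/(\mathcal I|_\ell)^{j+1}$ are globally generated. In that case $\mathcal E|_\ell$ is nef, and hence trivial. The above Hom group is a subspace of $\Hom(\Omega_{\P^{n+1}}|_\ell,\MO_\ell(-1))=V$. Let $\Gamma$ be the closed set of pairs $(\ell,[v])$ with $v$ in this subspace. As in Lemma \ref{l kernel}, we have $[v]\notin\ell$, and we get a closed set $\Gamma'\subset Y\times\P^{n+1}$ of pairs with $x\neq[v]$ and $v\in x^\perp$.

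We claim that $\Gamma'$ does not dominate $Y$. Otherwise, take an $n$-dimensional subvariety of $\Gamma'$ dominating $Y$, and let $\alpha$ and $\beta$ be the hyperplane classes of the two factors. The vector bundle $x^\perp/\langle x,v\rangle$ has rank $n-1$ and total Chern class $1/((1-\alpha^2)(1-\beta))$. Hence
\[
\sum_j\alpha^{2j}\cdot\beta^{n-2j}=0,
\]
and every term vanishes. Since $\alpha^n>0$, the integer $n$ is odd and $\alpha^{n-1}\cdot\beta=0$. So $[v]$ is constant, and $v$ is orthogonal to all of $Y$. Thus $p=2$, and the projection $Y\to\P^n$ from $[v]$ is the quotient by the foliation generated by $v$. This foliation is killed by $d\pi$, so $\pi$ factors through the projection. Then $X$ is linearly connected, a contradiction.

The lines on which $\mathcal E$ is nontrivial are those with $H^0(\mathcal E|_\ell(-1))\neq0$. They form the zero locus of a determinant, and by the claim they do not cover $Y$. A family of lines of dimension at least $2n-4$ which does not cover $Y$ sweeps out a linear $\P^{n-1}$, and $Y$ contains none. Hence $\mathcal E$ is trivial on every line.

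It follows that $\mathcal E|_\ell$ is a constant algebra, so $\Omega_{Y/X}$ is a vector bundle which is trivial on every line. Its pullback to the total space of the lines meeting a fixed line is trivial. That space dominates $Y$, so the Chern classes of $\Omega_{Y/X}$ in positive degree are numerically zero. But $\Omega_{Y/X}$ is a quotient of $\Omega_Y$, and $c_n(\Omega_Y)\neq0$. Therefore $\Omega_{Y/X}=0$, and $\pi$ is an isomorphism.

\medskip
(II) \emph{Assume that $p$ is odd.} It suffices to show that $Y$ is smooth. Otherwise, $Y$ is locally the product of an affine space and the cone over a smooth quadric $Q$ of dimension $d\geq1$. As $\pi$ is a universal homeomorphism onto a smooth variety, the punctured cone has the \'etale $\Z/2$-cohomology of a sphere of dimension $2d+1$. By the Gysin sequence, $c_1(\MO_Q(1))^d$ is nonzero modulo $2$. This is absurd.

\medskip
(III) \emph{Assume that $p=2$ and $n$ is odd.} Since $(-K_X)^n=2n^n/\deg\pi$ is an integer, $\deg\pi\leq2$. Suppose $\deg\pi=2$. Then $\Omega_{Y/X}=\mathcal I$ is an invertible sheaf of degree zero, and so is trivial. It gives a nowhere vanishing vector field on $Y$ whose square is a constant multiple of itself. This field is induced by an endomorphism of $V$ satisfying a quadratic equation. Some eigenspace has dimension at least two, and hence meets $Y$. The vector field vanishes there, which is a contradiction.
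\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{intro main}]
Set $L:=-K_X/n$. Clearly (1) implies (2) and (5).

Assume (2). The geometric generic fibre of a lift is a smooth Fano variety. Its pseudo-index is at least $n$, since rational curves specialise to unions of rational curves. By \cite{CMSB}, \cite{Miy04} and \cite{DH17}, it is a projective space or a quadric. Hence (3) holds. By Lemma \ref{l basic}(4), (3) implies (4).

It remains to deduce (1) from (4), and from (5) when $p$ or $n$ is odd. We first check that $X$ is not linearly connected. This is clear under (4). If $X$ is linearly connected, then the cover $\P^n\to X$ of Theorem \ref{t Pn} is nontrivial. So $p=2$, and $(-K_X)^n=n^n/2^a$ for some $a\geq1$. Thus $p$ and $n$ are both even, a case excluded under (5).

Every component of the space of lines now covers $X$ and has dimension $2n-3$. Under (4), each is mobile by Lemma \ref{l basic}(1). Under (5), at least one of these finitely many components is mobile. So we are in the situation of Notation \ref{n quadric}. By Theorem \ref{t cover}, there are covers
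\[
Y\to X'\to X,
\]
where $Y$ is a quadric, the first map is radicial, and the second is \'etale. A singular point of $Y$ would map to a vertex of $X$. Hence $Y$ is smooth under (4). In either case Proposition \ref{p descent} applies to $Y\to X'$, and $X'$ is a smooth quadric. As $\chi(\MO_{X'})=1$, the \'etale cover $X'\to X$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro CS}]
Taking determinants, we see that $X$ is Fano. For a rational curve $C$, write $T_X|_C=\bigoplus\MO(a_i)$ with $a_1\geq\dots\geq a_n$. Then $a_1\geq2$ and $a_{n-1}+a_n\geq1$, so $a_{n-1}\geq1$. Hence
\[
-K_X\cdot C\geq2+(n-3)+1=n.
\]

If $\iota_X>n$, then $\iota_X=n+1$ by bend-and-break, and the minimal curves move in a family of dimension at least $2n-2$. Theorem \ref{t Pn}, applied to $L:=-K_X/(n+1)$, gives $X\simeq\P^n$.

Assume $\iota_X=n$. If $n\geq4$, then equality above forces every minimal curve to satisfy \eqref{e standard}. So the minimal curves through any point depend on at most $n-2$ parameters, and $X$ has no vertex. If $n=3$, then $X$ lifts to characteristic zero, as does every smooth Fano threefold \cite{KTLift}. In both cases, $X$ is a quadric by Theorem \ref{intro main}.
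\end{proof}

\end{document}
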